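\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corollary}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\AF}{{\mathbb A}}
\newcommand{\GC}{{\underline{\boldsymbol{G}}}}
\newcommand{\FC}{{\mathcal F}}
\newcommand{\IC}{{\mathcal I}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
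\newcommand{\wt}{\widetilde}

\begin{document}

\title{Engel words in large finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each Engel word $[x,y,\ldots,y]$ is surjective on all sufficiently large alternating, symplectic, and exceptional simple groups, and on all sufficiently large simple groups of Lie type of any fixed rank. In the remaining large simple groups it can only miss elements that differ from a scalar by a matrix of bounded rank.
\end{abstract}

\maketitle

Gow's theorem \cite[Theorem 2]{Gow} on products of two regular semisimple classes implies that the semisimple elements of a finite simple group of Lie type are commutators. Guralnick and Tiep \cite{GT} showed that one entry of the commutator may even be a suitable outer automorphism. Ore's conjecture, that all elements of a finite non-abelian simple group are commutators, was proved in \cite{EG, LOST1}. Repeated commutation with the same entry gives the {\it Engel words}
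$$e_1=[x,y]=x^{-1}x^y,\qquad e_{k+1}=[e_k,y].$$
Shalev conjectured that every $e_k$ is surjective on every finite non-abelian simple group. He also conjectured that any word which is not a proper power is surjective on alternating groups and simple groups of Lie type of large enough rank; see \cite{Sh, BGG, BGK}.

Bandman, Garion, and Grunewald \cite{BGG} proved that $e_k$ is surjective on $\PSL_2(q)$ when $q$ is large in terms of $k$. To our knowledge, no other infinite family has been settled for general $k$. Engel words on compact and on algebraic groups are studied in \cite{ET} and \cite{Gor}. For an arbitrary nontrivial word, the image in a large simple group is known to be big \cite{La, LS}, to have square equal to the whole group \cite{LST}, and, in large rank, to be metrically dense \cite{ST}. None of these statements decides whether a given element is a value.

In this paper we prove the conjecture on Engel words for all groups that are large in terms of $k$, apart from certain nearly scalar elements of classical groups. The precise statement is Theorem \ref{main}. It has the following consequence.

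\begin{corollary}\label{engel}
For every $k \geq 1$ there is a constant $C$ such that $e_k$ is surjective on each finite simple group of order larger than $C$ which is
\begin{enumerate}[\rm(a)]
\item alternating,
\item of exceptional Lie type, Suzuki and Ree groups included,
\item symplectic,
\item orthogonal over $\FF_q$, with $q$ even or $q>C$, or
\item $\SL_n(2)$.
\end{enumerate}
For each $r$, the word $e_k$ is also surjective on all but finitely many simple groups of Lie type of rank at most $r$.
\end{corollary}

In large rank our method applies to a much wider class of words, see Theorem \ref{monic}. We begin with bounded rank, where we use two known results. Let $\GC$ be a simple, simply connected algebraic group over an algebraically closed field. Let $T$ be a maximal torus, and let $U^\pm$ be the unipotent radicals of two opposite Borel subgroups containing $T$.

The first result is the Gauss decomposition of Ellers and Gordeev \cite{EG, CEG}: every non-central element of $\GC$ is conjugate to an element of $U^-U^+$. If $F$ is a Steinberg endomorphism stabilizing $T$ and $U^\pm$, the same holds in $\GC^F$ with $(U^\pm)^F$ in place of $U^\pm$.

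The second is the following consequence of Hrushovski's twisted Lang--Weil estimate \cite[Theorem 1.1]{Hr}, see also \cite{SV}. Let $X$ be an irreducible affine variety over $\overline{\FF}_p$, let $Q$ be a power of $p$, and let $\mathrm{Fr}_Q$ raise coordinates to the $Q$th power. Let $\gamma:X \to \mathrm{Fr}_Q(X)$ be a dominant morphism and $f \neq 0$ a regular function on $X$. Suppose that $Q$ is large in terms of the ambient dimension and the degrees of the polynomials defining $X$, $\gamma$, and $f$. Then some $P \in X$ satisfies $\gamma(P)=\mathrm{Fr}_Q(P)$ and $f(P) \neq 0$.

\begin{theor}\label{bounded}
Let $k \geq 1$, and let $\GC$ have rank $r$.
\begin{enumerate}[\rm(i)]
\item Every non-central element of $\GC$ is a value of $e_k$.
\item If $F$ is a Steinberg endomorphism and $|\GC^F|$ is large in terms of $k$ and $r$, then every non-central element of $\GC^F$ is a value of $e_k$ on $\GC^F$.
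\end{enumerate}
\end{theor}

\begin{proof}
We may assume that the element is $g=g_-g_+$ with $g_\pm \in U^\pm$, and in (ii) that $g_\pm$ are $F$-fixed. Let $\omega_i^\vee$ be the fundamental coweights and $c$ the index of connection. For $\eps=(\eps_1,\ldots,\eps_r)$ with all $\eps_i \neq 0$, set
$$y=y(\eps):=\prod_i(c\omega_i^\vee)(\eps_i) \in T.$$
The value of any positive root at $y$ is a non-constant monomial in the $\eps_i$. Hence the maps
$$\theta^-_\eps(v):=y^{-1}vy \quad (v \in U^-),\qquad \theta^+_\eps(u):=yuy^{-1} \quad (u \in U^+)$$
extend to morphisms defined for all $\eps \in \AF^r$, and $\theta_0^\pm$ are identically $1$.

Let $Y:=(U^- \times U^+)^k \times T^{k-1}$, with coordinates $v_j,u_j$ ($j \leq k$) and $t_j$ ($j<k$). Put
$$b_j:=v_j\theta^+_\eps(u_j),\qquad d_j:=b_j^{-1}\theta^-_\eps(v_j)u_j,$$
and define $\Phi_\eps:Y \to U^- \times U^+ \times \GC^{k-1}$ by
$$\Phi_\eps:=\Bigl(v_1^{-1}\theta^-_\eps(v_1),\ u_1\theta^+_\eps(u_1)^{-1},\ (t_j^{-1}d_{j+1}b_j^{-1})_{1 \leq j<k}\Bigr).$$
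Let $X \subseteq \AF^r \times Y$ be given by the equation $\Phi_\eps=(g_-,g_+,1,\ldots,1)$.

Consider a point of $X$ with $\eps_1\cdots\eps_r \neq 0$. Then $d_j=[b_j,y]$, and so $[b_{j+1},y]=t_jb_j$. Since $[t_jb_j,y]=[b_j,y]$, it follows that
$$e_{j+1}(b_{j+1},y)=e_j(t_jb_j,y)=e_j(b_j,y).$$
Therefore
\begin{equation}\label{solution}
  e_k(b_k,y)=d_1=\theta^+_\eps(u_1)^{-1}\,g\,\theta^+_\eps(u_1).
\end{equation}

To find such points, we look at $\eps=0$, where
$$\Phi_0=\Bigl(v_1^{-1},\ u_1,\ (t_j^{-1}v_{j+1}^{-1}u_{j+1}v_j^{-1})_{1 \leq j<k}\Bigr).$$
Multiplication $T \times U^- \times U^+ \to \GC$ is an open immersion, and hence so is $\Phi_0$. Its image contains $(g_-,g_+,1,\ldots,1)$: take $t_j=u_{j+1}=1$ and $v_{j+1}=v_j^{-1}$. Thus $X$ has exactly one point $P_0$ above $\eps=0$, and $X \to \AF^r$ is \'etale at $P_0$. So $P_0$ lies on a unique irreducible component $X_0$ of $X$, and $f:=\eps_1\cdots\eps_r$ is nonzero on $X_0$. This proves (i).

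\smallskip
For (ii), take $F$ in standard form. Then $\gamma F=\mathrm{Fr}_Q$ for a power $Q$ of $p$ and a bijective endomorphism $\gamma$ stabilizing $T$ and $U^\pm$. Here $\gamma$ is a graph automorphism, possibly trivial, or the exceptional isogeny in the Suzuki and Ree cases. Both $F$ and $\gamma$ act on the parameter $\eps$ by permuting its coordinates and raising them to powers of $p$. So they act bijectively on $\AF^r \times Y$, compatibly with all the maps above.

Now $F$ stabilizes $X$ and fixes $P_0$. Hence $F(X_0)=X_0$ and $\gamma(X_0)=\mathrm{Fr}_Q(X_0)$. The degrees needed to define $X_0$ and $\gamma$ are bounded in terms of $k$ and $r$. For large $Q$, Hrushovski's theorem gives a point $P \in X_0$ with $\gamma(P)=\gamma F(P)$ and $f(P) \neq 0$. This point is $F$-fixed, so \eqref{solution} holds in $\GC^F$.
\end{proof}

We turn to large rank. Let $\FC$ be the free group on $x,y$, and let $x_j:=y^{-j}xy^j$. Call $w \in \FC$ {\it monic} if
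$$w=\omega(x_0,\ldots,x_k)$$
for some $k \geq 1$ and a word $\omega$ in which each of $x_0$ and $x_k$ occurs exactly once, with exponent $\pm1$. (This is the case in which Magnus rewriting shows $\langle x,y \mid w \rangle$ to be free-by-cyclic.) If $w$ is monic, then so are $[w,y^a]$ for $a \geq 1$ and $w([x,y],y)$. In particular, Engel words are monic. A monic word is not a proper power. Indeed, any root of it lies in the normal closure of $x$, which is free on the $x_j$, and $x_k$ has exponent sum $\pm 1$.

Alternating and classical groups will be treated together, and all groups act on the right. A {\it space} is one of the following: a finite set; a finite-dimensional vector space over $\FF_q$ with no form; such a vector space with a non-degenerate alternating form, or with a quadratic form whose polar form is non-degenerate; a non-degenerate Hermitian space over $\FF_{q^2}$. In each argument all spaces are of the same kind, over the same field $\FF$. The symbol $\perp$ means disjoint union, direct sum, or orthogonal sum, as appropriate. The dimension of a set is its cardinality, and the only scalar on a set is the identity.

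Let $I(V)$ be the group of isometries of $V$. Let $\delta:I(V) \to A$ be the sign for sets, the Dickson invariant or the pair (determinant, spinor norm) for quadratic spaces with $q$ even or odd, and the determinant otherwise. Here $A$ is the group of all values that occur for spaces of the given kind, written additively, so that $\delta(g \perp h)=\delta(g)+\delta(h)$. Thus
$$G(V):=\Ker(\delta)$$
is $\mathrm{Alt}(V)$, $\SL(V)$, $\Sp(V)$, $\Omega(V)$, or $\SU(V)$. The summands in a decomposition $g=g_1 \perp \cdots \perp g_t$ are called {\it blocks} of $g$. We use the following facts.
\begin{enumerate}[\rm(S1)]
\item There is an absolute constant $n_0$ with the following property. If $\dim V \geq n_0$, then $\delta$ is onto, $G(V)$ is quasisimple, only scalars centralize it, and each of its elements is a commutator in $G(V)$ \cite{LOST1, LOST2}.
\item There are at most two isometry types in each dimension. If $\dim V \geq 2\dim W+2$, then $W$ is isometric to a summand of $V$.
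\item The indecomposable blocks of a permutation are its cycles. For vector spaces, the eigenspaces over $\overline{\FF}$ of an indecomposable block have dimension at most $2$, see \cite{Hu, Wa}.
\end{enumerate}
Let $\supp(g)$ be the number of moved points if $V$ is a set, and $\min_{\lam \in \FF}\rank(g-\lam)$ otherwise.

Fix a monic word. To show that $g$ is one of its values on $G(V)$, it suffices to write $g=w([x,y],y)$ with $x \in I(V)$ and $y \in G(V)$. We may also invert the word, since our hypotheses on $g$ will be preserved by inversion, and we may conjugate it. So we replace it by a word $w \in [\FC,\FC]$ with the following two properties:
\begin{equation}\label{form1}
  w \mbox{ is conjugate to }\omega=\omega'(x_0,\ldots,x_{k-1})\,x_k, \mbox{ where }x_0 \mbox{ occurs exactly once in }\omega',
\end{equation}
\begin{equation}\label{form2}
  w=s_1s_2\cdots s_L \mbox{ is cyclically reduced, with }s_i \in \{x^{\pm1},y^{\pm1}\} \mbox{ and }s_1=x.
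\end{equation}
Call $g$ {\it good} if $g=w(x,y)$ for some $x \in I(V)$ and $y \in G(V)$. This property is invariant under $I(V)$-conjugation. All constants below may depend on $w$, but not on the kind of space or on $q$ unless this is stated.

A {\it state} on a space $W$ is a tuple $\zb=(z_0,\ldots,z_{k-1}) \in I(W)^k$. {\it Passing $\zb$ through} $h \in I(W)$ produces the state
$$\zb*h:=(z_1,\ldots,z_{k-1},z_k),\qquad z_k:=\omega'(\zb)^{-1}h.$$
By \eqref{form1}, the map $\zb \mapsto \zb*h$ is a bijection. If $\zb*g=\zb^y$, then $z_{j+1}=z_j^y$ for all $j$, and so $\omega$ takes the value $g$ at $(z_0,y)$. Thus
\begin{equation}\label{close}
  g \mbox{ is good whenever }\zb*g=\zb^y \mbox{ for some state }\zb \mbox{ and some }y \in G(V).
\end{equation}

Applying $\delta$ to each entry, we get $\delta(\zb*h)=J\delta(\zb)+(0,\ldots,0,\delta(h))$ for an automorphism $J$ of $A^k$. Let $p_j$ be the exponent sum of $x_j$ in $\omega$. As $w \in [\FC,\FC]$, we can write $\sum_jp_jt^j=(t-1)\sum_{j<k}c_jt^j$, with $c_{k-1}=1$. Define $\nu:A^k \to A$ by $\nu(\sigma):=\sum_jc_j\sigma_j$. Then
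\begin{equation}\label{flow}
  \nu\delta(\zb*h)=\nu\delta(\zb)+\delta(h),\qquad (J-1)A^k=\Ker(\nu).
\end{equation}
The first equality is immediate, and gives $(J-1)A^k \subseteq \Ker(\nu)$. Conversely, an element of $\Ker(\nu)$ is determined by its first $k-1$ entries, and those entries of $(J-1)\sigma$ are the differences $\sigma_{j+1}-\sigma_j$, which are arbitrary.

\begin{lemma}\label{control}
For every $d$ there is an $M$ with the following property. Let $n_0 \leq \dim W \leq d$, let $h_1,\ldots,h_M \in I(W)$ be non-scalar, and let $\zb,\zb'$ be states on $W$ with
$$\delta(\zb')=\delta(\zb*h_1*\cdots*h_M).$$
Then $\zb'=\zb*h'_1*\cdots*h'_M$ for suitable conjugates $h'_j$ of $h_j$.
\end{lemma}

\begin{proof}
Put $H:=G(W)$. Let $X_j$ be the set of the $|H|^k$ states with the same image under $\delta$ as $\zb*h_1*\cdots*h_j$. Define $P_j,Q_j:\ell^2(X_j) \to \ell^2(X_{j-1})$ by averaging $f(\ub*h)$ over $h \in h_j^H$ and over $h \in h_jH$, respectively. These operators have norm $1$, and they preserve constants and functions of mean zero. A product of $k$ consecutive $Q_j$ makes all $k$ entries independent and uniform in their cosets, so it kills the functions of mean zero.

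Identify $X_{j-1}$ with $X_j$ by $\ub \mapsto \ub*h_j$, and let $H$ act by right multiplication on the last entry. Then $Q_j$ is the orthogonal projection onto the $H$-fixed functions, and $P_j$ is the average of the elements $h_j^{-1}h$ with $h \in h_j^H$. So $P_j^*P_j$ is the average of $h'^{-1}h$ over $h,h' \in h_j^H$, which is central in the group algebra of $H$. On the isotypic component of an irreducible character $\chi \neq 1$, it acts as the average of $\chi(h'^{-1}h)/\chi(1)$.

This number is less than $1$, because the elements $h'^{-1}h$ generate $[H,h_j]=H$. Hence $\|P_jf\|=\|f\|$ forces $P_jf=Q_jf$. It follows that a product of $k$ consecutive $P_j$ has norm less than $1$ on functions of mean zero.

If $W$ is a vector space, Gluck's bound \cite{Gl} gives $|\chi(a)|/\chi(1)=O(q^{-1/2})$ for non-central $a \in H$. The probability that $h'^{-1}h$ is central is at most $|\ZB(H)|/|h_j^H|=O_d(q^{-1})$. Thus $\|P_j-Q_j\|=O_d(q^{-1/4})$, and the norm in the previous paragraph is also $O_d(q^{-1/4})$.

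There are only finitely many cases with $W$ a set or $q$ bounded. So in all cases that norm is at most $|H|^{-\eta}$, where $\eta>0$ depends only on $d$ and $w$. Take $M=kt$ with $t\eta>k$. Then every matrix entry of $P_1\cdots P_M$ differs from $|H|^{-k}$ by less than $|H|^{-k}$, and is therefore positive.
\end{proof}

\begin{propo}\label{small-blocks}
For every $D$ there is a $C$ such that $g \in G(V)$ is good whenever $\supp(g) \geq C$ and $g$ is a sum of blocks of dimension at most $D$.
\end{propo}

\begin{proof}
Merging blocks and increasing $D$, we may assume that all blocks have dimension between $n_0$ and $D$. Let $W_\tau$ run over the isometry types in this range. Set aside one block $g_0$, acting on a space $B$. By (S2) there is a $d_1$, depending only on $D$, such that every space $W$ of dimension at least $d_1$ has the form
\begin{equation}\label{hub}
  W \cong B \perp B' \perp (\perp_\tau W_\tau),\qquad \dim B' \geq n_0.
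\end{equation}
Let $M$ be given by Lemma \ref{control} for $d:=d_1+2D$.

If a sum of blocks has support at least $d_1$, then some of these blocks have a non-scalar sum of dimension between $d_1$ and $d$. Removing them lowers the support by at most $d$. So if $C$ is large, we find $M$ disjoint collections of blocks other than $g_0$ whose sums $h_1,\ldots,h_M$ are non-scalar and act on copies of one space $W$, with $d_1 \leq \dim W \leq d$.

Given $\sigma \in A^k$, choose a state $\zb=\zb_1 \perp \zb_2 \perp \mathbf{1}$ according to \eqref{hub}, with $\delta(\zb_1)=\sigma$ and $\delta(\zb_2)=-\sigma$. Pass $\zb_1$ through $g_0$ and leave $\zb_2$ unchanged. For each $\tau$, pass the trivial state on $W_\tau$ successively through all the unused blocks of type $W_\tau$. The results add up to a state $\ub$ on $W$. By \eqref{flow},
$$\delta(\ub*h_1*\cdots*h_M)=(J-1)J^M\sigma+\sigma',$$
where $\sigma'$ does not depend on $\sigma$ and $\nu(\sigma')=\delta(g)=0$. Again by \eqref{flow}, we can choose $\sigma$ to make the right-hand side equal to $0=\delta(\zb)$. By Lemma \ref{control}, after conjugating each $h_j$ we have $\ub*h_1*\cdots*h_M=\zb$.

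Each $h_j$, and each of the other blocks, now has one state entering it and one leaving it. Let $\zb_V$ be the sum of the entering states, so that $\zb_V*g$ is the sum of the leaving states. Once $\ub$ and $\zb$ are split according to \eqref{hub}, these two sums have the same summands up to order. Hence $\zb_V*g=\zb_V^y$ for some $y \in I(V)$. Finally, $\zb_V*g$ is trivial on a summand $W_\tau$ of dimension at least $n_0$. Multiplying $y$ by an isometry of this summand, we get $\delta(y)=0$, and \eqref{close} applies.
\end{proof}

Large indecomposable blocks need a different construction. We first show that they are close to permutation matrices. The next lemma is a linear analogue of Rokhlin's lemma in ergodic theory. The use of towers of decreasing heights follows the quasi-tilings of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{tower}
For every $m \geq 1$ and $\eta>0$ there is a $d_0$ with the following property. If $g \in I(V)$ is a sum of indecomposable blocks of dimension at least $d_0$, then
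$$V=R \perp U \perp Ug^{-1} \perp \cdots \perp Ug^{1-m},$$
where $\dim R \leq \eta\dim V$ and $(R \perp U)g=R \perp Ug^{1-m}$.
\end{lemma}

\begin{proof}
For sets, cut each cycle into segments of length $m$ and a remainder of fewer than $m$ points.

Next suppose that $V$ carries a form. Then the last equality is automatic, by taking orthogonal complements. Let $n:=\dim V$, and let $\kappa$ be the largest dimension of an eigenspace of $g$ over $\overline{\FF}$. By (S3), $\kappa \leq 2n/d_0$. A {\it tower} of height $M$ is a subspace $P \perp Pg \perp \cdots \perp Pg^{M-1}$, where $P$ is a hyperbolic plane. Let $E$ be an orthogonal sum of $t$ towers, and set
$$R:=E^\perp,\qquad \rho:=\dim R,\qquad a_t:=8t+4\kappa+16.$$
We claim that $R$ contains a tower of any height $M \leq \rho/a_t$.

Since $\dim(E+Eg^{\pm1}) \leq \dim E+2t$, the subspace $R':=\bigcap_{|i|<M}Rg^i$ has codimension at most $4tM$ in $R$. Let $\varphi \neq 0$ be a Laurent polynomial whose exponents $i$ satisfy $|i|<M$. Then $\varphi(g)$ maps $R'$ into $R$, with kernel of dimension at most $2M\kappa$. So the form $(u\varphi(g),v)$ on $R' \times R'$ has rank at least
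\begin{equation}\label{rank}
  \rho-8tM-2M\kappa \geq 8M.
\end{equation}
To get a tower with $P=\langle u,v \rangle$, we need singular vectors $u,v \in R'$ with
\begin{equation}\label{system}
  (u,v)=1,\quad (ug^i,v)=0 \ \ (0<|i|<M),\quad (ug^i,u)=(vg^i,v)=0 \ \ (0<i<M).
\end{equation}
In the quadratic and Hermitian cases, singularity adds two equations with values in $\FF_q$. The left-hand sides define a map $\Psi$ from $R' \times R'$ to an abelian group of order at most $|\FF|^{4M-1}$.

Let $\psi$ be a nontrivial character of that group. Then
$$\beta(a,b):=\psi\bigl(\Psi(a+b)-\Psi(a)-\Psi(b)\bigr)$$
is a bicharacter on $R' \times R'$. Restrict each argument of $\beta$ to one of the two factors $R'$. Each such restriction has the form $\psi_0((u\varphi(g),v))$, where $\psi_0$ is the standard additive character of $\FF$. At least one of the resulting $\varphi$ is nonzero, because different equations in the same pair of variables contribute to different exponents. By \eqref{rank}, the radical of $\beta$ has index at least $|\FF|^{8M}$. The squared absolute value of the mean of $\psi \circ \Psi$ is at most the reciprocal of this index, so that mean is at most $|\FF|^{-4M}$ in absolute value. By Fourier inversion $\Psi$ is onto, which proves the claim.

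Start with $t=0$ and $\rho_0=n$. As long as $\rho_t \geq ma_t$, add a tower whose height $M$ is the largest multiple of $m$ not exceeding $\rho_t/a_t$. Then $\rho_{t+1}=\rho_t-2M \leq \rho_t(1-1/a_t)$, while $a_{t+1} \leq a_t(1+1/a_t)^8$. So $\rho_t^8a_t$ does not increase. When the process stops,
$$\rho_t^9 \leq m\rho_t^8a_t \leq mn^8a_0 \leq 24mn^9/d_0.$$
Hence $\rho_t \leq \eta n$ if $d_0$ is large. Take $U$ to be the sum of the planes $Pg^i$ with $i \equiv -1 \pmod m$, over all the towers.

If $V$ has no form, apply this argument to $V \oplus V^*$ with its standard alternating form, using only sums of a subspace of $V$ and a subspace of $V^*$. We keep $\kappa$ as defined for $V$, and choose $u \in R' \cap V$, $v \in R' \cap V^*$. Only the equations in \eqref{system} that involve both $u$ and $v$ remain. The relevant rank is at least $\rho/2-4tM-2M\kappa \geq 8M$, so the proof goes through. Now intersect the resulting decomposition with $V$.
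\end{proof}

We next build permutation actions in which $w$ has just one nontrivial cycle. As in \cite{St}, a {\it graph} is a directed graph with edges labelled $x$ or $y$, having at most one incoming and one outgoing edge with each label at each vertex. A graph is {\it complete} if all these edges are present, that is, if it is an $\FC$-set.

For a graph $\Delta$, let $\wt\Delta$ be the directed graph with vertices $(v,i)$, where $v \in \Delta$ and $i \in \ZZ/L\ZZ$, and with an edge $(v,i-1) \to (vs_i,i)$ whenever $vs_i$ is defined. It is a disjoint union of directed paths and cycles. If $\Delta$ is complete, cycles of $\wt\Delta$ of length $jL$ correspond to cycles of $w$ of length $j$. Each $x$-edge of $\Delta$ has one {\it lift} in $\wt\Delta$ for each index in
$$\IC:=\{i \mid s_i=x^{\pm1}\},$$
and similarly for $y$-edges. Note that $\ell:=|\IC|$ is even. Put $f_i:=s_1\cdots s_i$.

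The $L$ cyclic permutations $w_i:=f_i^{-1}wf_i$, $0 \leq i<L$, are distinct because $w$ is not a proper power. None of them is the inverse of another, as no nontrivial element of a free group is conjugate to its inverse. Hence no two of them commute. Moreover,
\begin{equation}\label{overlap}
  \begin{array}{c}\mbox{two directed paths of length }L\mbox{ in }\wt\Delta\mbox{ coincide}\\
  \mbox{if they lie over the same path of }\Delta\mbox{, traversed in either direction.}\end{array}
\end{equation}

The idea of finding word values with few cycles on a projective line, which starts the next proof, is due to Larsen \cite{La} and Larsen--Shalev \cite{LS}.

\begin{lemma}\label{complete}
Let $\Delta_1,\Delta_2,\Delta_3$ be finite graphs such that all cycles of each $\wt\Delta_j$ have length $L$. Then there are an integer $m$ and finite complete graphs $\Omega_j \supset \Delta_j$, with more vertices than $\Delta_j$, such that $\wt\Omega_j$ consists of the cycles of $\wt\Delta_j$ and one further cycle, of length $mL$.
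\end{lemma}

\begin{proof}
(a) We first show that there is a constant $c$ such that, for every $K$, some finite $\FC$-set $P$ of odd cardinality has the following properties. The graph $\wt P$ has at least $2$ and at most $c$ cycles. One of them, $Z$, contains $K$ disjoint paths, called {\it arcs}. For either label, $P$ has an edge with that label whose lifts lie in arbitrarily prescribed arcs, one prescribed for each index.

Nontrivial word maps on $\SL_2$ are dominant, by Borel's theorem \cite{Bo}. So $\lam$ takes infinitely many values on the variety
$$\bigl\{(x,y,\lam) \in \SL_2 \times \SL_2 \times \mathbb{G}_m \ \big|\ \tr w=\lam+\lam^{-1},\ \tr [w_i,w_j] \neq 2 \mbox{ for }i \neq j\bigr\}$$
over $\overline{\FF}_2$. Choose an irreducible curve in it on which $\lam$ is non-constant, defined over $\FF_{Q_0}$, say. Let $Q=Q_0^a$ with $a$ a large prime. By Weil's bound, the values of $\lam$ at the $\FF_Q$-points of the curve fill a proportion of $\FF_Q^\times$ that is bounded away from $0$.

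The number $(Q-1)/(Q_0-1)$ is prime to $Q_0-1$, and its prime divisors $b$ are all congruent to $1$ modulo $a$. Thus $\sum_b1/b \leq \log Q_0/\log a$. So for large $a$ we can choose an $\FF_Q$-point at which $\lam$ is not a $b$th power for any such $b$. Then $\mu:=\lam^2$ generates a subgroup of index at most $Q_0-1$ in $\FF_Q^\times$.

Let $\FC$ act on $P:=\mathbb{P}^1(\FF_Q)$ through this point, and choose a coordinate $\xi$ with $\xi(vw)=\mu\xi(v)$. Then $w$ has two fixed points and at most $c:=Q_0+1$ cycles. For $0 \leq i<L$, the zero and the pole of $\xi_i(v):=\xi(vf_i^{-1})$ are the fixed points of $w_i$. These $2L$ points are distinct, because $\tr [w_i,w_j] \neq 2$.

Divide the exponents $0 \leq e<|\langle\mu\rangle|$ into $K$ nearly equal intervals. Each interval defines an arc, consisting of the $(v,i)$ with $\xi_i(v)=\mu^e$ for some $e$ in the interval. For each $i$ choose one of the intervals, delete its endpoints, and let $E_i$ be the corresponding set of powers of $\mu$. The indicator function of $E_i$ is a combination of multiplicative characters whose coefficients have absolute values summing to $O(\log Q)$. By Weil's estimate, $|\sum_v\prod_i\chi_i(\xi_i(v))| \leq 2L\sqrt{Q}$ unless all the characters $\chi_i$ are trivial. Hence the number of $v$ with $\xi_i(v) \in E_i$ for all $i$ is
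$$Q\prod_i\frac{|E_i|}{Q-1}+O\bigl(\sqrt{Q}\,(\log Q)^L\bigr),$$
which is positive for large $Q$.

So the $L$ vertices above a suitable $v$ lie in the interiors of prescribed arcs. The lift with index $i$ of the edge $v \to vx$ starts at $(v,i-1)$ if $s_i=x$, and ends at $(v,i)$ if $s_i=x^{-1}$. These vertices are distinct for distinct $i$, since $w$ is cyclically reduced. The same holds for $y$, and (a) follows.

\smallskip
(b) To {\it switch} two edges $v_1 \to v_2$ and $v_3 \to v_4$ is to replace them by $v_1 \to v_4$ and $v_3 \to v_2$. Switching two edges with the same label in a complete graph gives a complete graph. Its effect upstairs is to switch their lifts with index $i$, for each $i$. A switch within a cycle splits it in two, and a switch between two cycles merges them.

Add isolated vertices to the $\Delta_j$ so that the number of vertices of $\Delta_j$, minus the number of cycles of $\wt\Delta_j$, is an even number $m_0$ independent of $j$. Let $\Delta$ be one of the $\Delta_j$. Complete it in any way on the same vertex set, and let $\Omega$ be the disjoint union of the result and $P$. We use the same $P$ for all $j$, with $K$ large in terms of $c$ and the $\Delta_j$.

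Call a cycle of $\wt\Omega$ {\it free} if it is not a cycle of $\wt\Delta$. Each free cycle other than $Z$ contains a lift of an edge outside $\Delta$. Choose one such edge for each of these cycles, and let $E$ be the resulting non-empty set. Its size is bounded independently of $K$. So $Z$ has a segment that avoids all lifts of $E$ and contains as many arcs as we wish.

By (a), for each $e \in E$ we can choose an edge $e'$ of $P$ with the same label and with all its lifts in this segment. We arrange that the lifts of all the $e'$ are separated from one another, and from the ends of the segment, by at least $2L$ arcs. Now switch every $e$ with $e'$. Each free cycle of the new $\wt\Omega$ passes through an endpoint of a former lift of some $e'$. So it contains at least $2L$ {\it intact} arcs, that is, arcs in which no edge has been switched.

Suppose that there are three free cycles $Z_1,Z_2,Z_3$. By (a), we can choose $x$-edges $e,e'$ whose lifts $e^{(1)},\ldots,e^{(\ell)}$ and $e'^{(1)},\ldots,e'^{(\ell)}$ lie in distinct intact arcs, placed as follows. The lift $e'^{(1)}$ is on $Z_2$, the lift $e'^{(2)}$ is on $Z_3$, and the others occur on $Z_1$ in the order
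$$e^{(1)},e^{(2)};\ \ e^{(3)},e^{(4)},e'^{(3)},e'^{(4)};\ \ \ldots;\ \ e^{(\ell-1)},e^{(\ell)},e'^{(\ell-1)},e'^{(\ell)}.$$
Switch $e$ and $e'$. In each group of four, the first switch splits $Z_1$ and the second rejoins it. The two remaining switches merge $Z_1$ with $Z_2$ and $Z_3$. The merged cycle still has at least $6L-2\ell \geq 2L$ intact arcs.

Repeating this, we are left with one or two free cycles, and no edge of $\Delta$ has been changed. The free cycles account for an odd number $m:=m_0+|P|$ of points, and $w$ fixes the other points. Since $w \in [\FC,\FC]$ acts as an even permutation, there is only one free cycle.
\end{proof}

We will apply Lemma \ref{complete} to graphs in which a change in $x$ alters $w$ by a single commutator. For $i \in \IC$, put
$$(u_i,\epsilon_i):=(f_{i-1},1) \mbox{ if }s_i=x,\qquad (u_i,\epsilon_i):=(f_i,-1) \mbox{ if }s_i=x^{-1}.$$
Thus $u_1=1$, and in any group we have
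\begin{equation}\label{fox}
  w(ax,y)=\Bigl(\prod_{i \in \IC}u_ia^{\epsilon_i}u_i^{-1}\Bigr)w(x,y).
\end{equation}

Let $\Sigma$ be the $\FC$-set $\FC$ or $\langle w \rangle\backslash\FC$, with base point $o$. The first is a tree. The second is a circle of length $L$ with trees attached. For $i \in \IC$, let the {\it $i$th line} be the component of $\wt\Sigma$ through $(ou_i^{-1},0)$. It contains the lift with index $i$ of the edge $o \to ox$.

When there is a circle, the first line is a cycle lying over it. By \eqref{overlap}, any other line follows the circle for fewer than $L$ edges, and then leaves it for good in both directions. So in both cases each line passes exactly once over $o \to ox$, and the lines are distinct. By \eqref{overlap} again, the images of the infinite half-lines are pairwise disjoint far from $o$.

Fix a large $N$. Let the {\it star} of $\Sigma$ consist of the circle, if there is one, together with the paths reading $w^{2N}$ from $ou_i^{-1}w^{-N}$ to $ou_i^{-1}w^N$ under the infinite lines. The ends of these paths are distinct vertices of valency $1$, and the $L$ vertices preceding each end have valency $2$.

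Take four copies of the star of $\FC$, numbered $0,1,2,3$, with base points $o_0,\ldots,o_3$. For each $i$, join the $i$th paths end to beginning in the following order of copies:
\begin{equation}\label{order}
  0,1,2,3 \ \mbox{ if }i \neq 1,\ \epsilon_i=1;\qquad 3,2,1,0 \ \mbox{ if }\epsilon_i=-1;\qquad 2,1,3 \ \mbox{ if }i=1.
\end{equation}
As $w$ is cyclically reduced, the result is a graph $\Theta$. Define $\Theta^\circ$ in the same way, but with the star of $\langle w \rangle\backslash\FC$ as copy $0$.

A cycle upstairs that passes over a joining vertex would, by \eqref{overlap}, coincide with one of the joined lines. This is impossible, since those lines terminate. Hence $\wt\Theta$ has no cycle, and the only cycle of $\wt{\Theta^\circ}$ corresponds to $o_0w=o_0$. Apart from this relation and the joins, the points $o_ru_i^{-1}w^j$ with $|j| \leq N$ are all distinct.

We need one more graph. For $r \geq 1$, let $\Lambda_r$ be a path of $y$-edges on $r+k$ vertices, with an $x$-loop at each vertex. On the two-sided infinite version of this graph, $w$ traces a closed path visiting exactly $k+1$ consecutive vertices. So $\wt\Lambda_r$ has exactly $r$ cycles, all of length $L$. Its other components are pieces of those closed paths that overhang one end of $\Lambda_r$, and these pieces do not depend on $r$.

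Now apply Lemma \ref{complete} to $\Theta$, $\Theta \sqcup \Theta^\circ$, and $\Theta \sqcup \Lambda_1$. In the last completion, $\Lambda_1$ meets other edges only at its two ends, so we may replace it by $\Lambda_r$. We obtain an integer $m$ and finite $\FC$-sets
\begin{equation}\label{sets}
  \Omega \supset \Theta,\qquad \Omega^\circ \supset \Theta \sqcup \Theta^\circ,\qquad \Omega(r) \supset \Theta \sqcup \Lambda_r \quad (r \geq 1).
\end{equation}
On each of them $w$ has an $m$-cycle containing the vertices of $\Theta$. Its only other cycles are the fixed point $o_0 \in \Theta^\circ$ and the $r$ fixed points given by $\Lambda_r$.

\begin{propo}\label{large-blocks}
There are constants $d_0$ and $D$ with the following property. Write $g \in G(V)$ as a sum of indecomposable blocks. If the blocks of dimension at least $d_0$ have total dimension at least $D$, then $g$ is good.
\end{propo}

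\begin{proof}
Take $m$ as in \eqref{sets}, and let $d_0$ be given by Lemma \ref{tower} with $\eta=1/(8m)$. Decompose the sum of the large blocks as
$$R \perp U \perp Ug^{-1} \perp \cdots \perp Ug^{1-m}.$$
Let $W_\tau$ run over the isometry types of the other blocks, and let $r_\tau$ be the number of blocks of type $W_\tau$. If $D$ is large, then by (S2) we can write
$$U \cong W \perp R \perp (\perp_\tau W_\tau),\qquad \dim W \geq n_0.$$

Form the space $V'$ that has a summand, or {\it fibre}, $W$ at each point of $\Omega$, a fibre $R$ at each point of $\Omega^\circ$, and a fibre $W_\tau$ at each point of $\Omega(r_\tau)$. Define $x,y \in I(V')$ by attaching to each edge an isometry from its initial fibre to its terminal fibre. These isometries are all the identity, with two exceptions.

First, attach $z_0,z_1,\ldots \in I(W_\tau)$ to the loops of $\Lambda_{r_\tau}$, numbered against the direction of $y$. Then $w$ acts on the fibres at its $r_\tau$ fixed points by conjugates of $\omega(z_j,\ldots,z_{j+k})$, $0 \leq j<r_\tau$. By \eqref{form1}, we can choose the $z_j$ recursively so that these are the blocks of $g$ of type $W_\tau$. Second, attach an isometry of $W$ to one $y$-edge of $\Omega$ outside $\Theta$, chosen so that $\delta(y)=0$.

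Write $w=w(x,y) \in G(V')$. Identify $R$ with the fibre at $o_0 \in \Theta^\circ$, and $U$ with the sum of the fibres at the points $o_0$ of all the copies of $\Theta$. Extend this to an isometry $V \to V'$ that sends $ug^{-i}$ to $uw^{-i}$ for $u \in U$ and $0 \leq i<m$, and that matches the small blocks with the fibres just described. Then $g$ and $w$ agree on the small blocks and on $Ug^{-i}$ for $1 \leq i<m$. Both map $R \perp U$ onto $R \perp Ug^{1-m}$. Therefore
$$g=hw$$
for some $h \in I(R \perp U)$, extended by the identity. Also $\delta(h)=0$. By (S1), we can write $h=a_2a_1a_2^{-1}a_1^{-1}$ in $I(R \perp U)$. Setting $a_0:=h$ and $a_3:=(a_2a_1)^{-1}$, we have
\begin{equation}\label{labels}
  a_0a_1a_2a_3=1,\qquad a_2a_1a_3=1.
\end{equation}

An expression $v=o_ru_i^{-1}w^j$ names one point in $\Theta^\circ$ and one in each copy of $\Theta$. The fibres at these points add up to a copy of $R \perp U$. For $a \in I(R \perp U)$, let $a[v]$ act as $a$ on this copy and trivially on all other fibres. Put
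$$x':=a_0[o_0]\,a_1[o_1]\,a_2[o_2]\,a_3[o_3]\,x.$$
All edges of $\Theta$ and $\Theta^\circ$ carry the identity, so \eqref{fox} gives
\begin{equation}\label{perturbed}
  w(x',y)=\Bigl(\prod_{i \in \IC}\prod_{r=0}^3a_r^{\epsilon_i}[o_ru_i^{-1}]\Bigr)w.
\end{equation}
The factors in parentheses are supported on disjoint sets of fibres.

Each factor can be moved along its line by conjugation. Indeed, suppose that $v$ and $vw$ lie on one of the joined paths and that $b$ commutes with $a[v]$. Then $w\,a[vw]\,w^{-1}=a[v]$, and so
$$a[vw]\cdot\bigl(a[v]\,b\,w\bigr)\cdot a[vw]^{-1}=a[vw]\,b\,w.$$
In this way we collect the factors on each joined path at one point, where they multiply in the order \eqref{order}. The products are $a_0a_1a_2a_3$, $a_3^{-1}a_2^{-1}a_1^{-1}a_0^{-1}$, and $a_2a_1a_3$, all trivial by \eqref{labels}. The only factor of \eqref{perturbed} not on a joined path is $a_0[o_0]=h$. Thus $w(x',y)$ is conjugate to $hw=g$.
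\end{proof}

\begin{theor}\label{monic}
Let $w$ be a monic word.
\begin{enumerate}[\rm(i)]
\item There is a constant $C$, depending only on $w$, such that for every space $V$, every $g \in G(V)$ with $\supp(g) \geq C$ is a value of $w$ on $G(V)$.
\item Let $g \in G(V)$ be the sum of a block of dimension at most $d$ and an identity block. If $\dim V$ is large in terms of $w$, $d$, and (for vector spaces) $q$, then $g$ is a value of $w$ on $G(V)$.
\end{enumerate}
\end{theor}

\begin{proof}
Normalize $w$ as in \eqref{form1} and \eqref{form2}. We must show that $g$ is good.

\smallskip
(i) If Proposition \ref{large-blocks} does not apply, then all indecomposable blocks of $g$ have dimension less than $\max(d_0,D)$. Now use Proposition \ref{small-blocks}.

\smallskip
(ii) Enlarging the first block, we may assume that it is an element $h \in G(W)$, where $W \cong W_1 \perp W_1$ and $\dim W \geq n_0$ is bounded in terms of $d$. The interchange of two copies of $W$ is a sum of two conjugate involutions. So every permutation of copies of $W$ lies in $\Ker(\delta)$.

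By (S1), $h=a^{-1}a^b$ with $a,b \in G(W)$. Put $\zb_0:=(1,\ldots,1,a)$ and $\zb_{j+1}:=\zb_j*1$. As $\zb \mapsto \zb*1$ permutes a finite set, $\zb_t=\zb_0$ for some $t$ with $1 \leq t \leq |I(W)|^k$. Then
$$\zb_{t-1}*h=(1,\ldots,1,ah)=\zb_0^b.$$
On the sum of $t$ copies of $W$ we therefore have
$$(\zb_0 \perp \cdots \perp \zb_{t-1})*(1 \perp \cdots \perp 1 \perp h)=\zb_1 \perp \cdots \perp \zb_{t-1} \perp \zb_0^b.$$
The right-hand side is conjugate to $\zb_0 \perp \cdots \perp \zb_{t-1}$ by the product of $b$ and a cyclic permutation of the copies. So $1 \perp \cdots \perp 1 \perp h$ is good by \eqref{close}. If $\dim V$ is large, then by (S2) $g$ is the sum of this element and an identity block, on which we take $x=y=1$.
\end{proof}

We can now prove our main result.

\begin{theor}\label{main}
For every $k \geq 1$ there is a constant $C$ with the following property. Let $S$ be a finite non-abelian simple group with $|S|>C$, and suppose that $s \in S$ is not a value of $e_k$. Then both of the following hold.
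\begin{enumerate}[\rm(i)]
\item $S=G(V)/\ZB(G(V))$ is a linear group, a unitary group, or an orthogonal group over a field of odd order at most $C$.
\item For each preimage $g \in G(V)$ of $s$, there is a scalar $\lam \in I(V) \smallsetminus G(V)$ with $\rank(g-\lam) \leq C$.
\end{enumerate}
\end{theor}

\begin{proof}
Large alternating groups are covered by the two parts of Theorem \ref{monic}. By Theorem \ref{bounded}, we may therefore assume that $S=G(V)/\ZB(G(V))$ is classical, with $\dim V$ larger than any given function of $k$. Let $g$ be a preimage of $s$. It is non-scalar and is not a value of $e_k$ on $G(V)$.

By Theorem \ref{monic}(i), $\rank(g-\lam)<C_1$ for some $\lam \in \FF$, where $C_1$ depends only on $k$. Hence $g$ is the sum of a block of dimension at most $2C_1$ and a scalar block $\lam$. In particular $\lam \in I(V)$.

Suppose that $\lam \in G(V)$. Replacing $g$ by $\lam^{-1}g$, we may assume that $\lam=1$. Then $g=g_1 \perp 1$, where $g_1 \in G(V_1)$ is non-scalar and $\dim V_1 \geq n_0$ is bounded in terms of $k$. The group $G(V_1)$ is a central quotient of a group $\GC^F$ of bounded rank. So if $q$ exceeds a bound depending only on $k$, then $g_1$, and hence $g$, is a value by Theorem \ref{bounded}. For the finitely many other $q$, the element $g$ is a value by Theorem \ref{monic}(ii). This contradiction proves (ii). It also excludes symplectic groups and orthogonal groups in characteristic $2$, in which all scalar isometries lie in $G(V)$.

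It remains to bound $q$ when $V$ is a quadratic space, $q$ is odd, and $\lam=-1$. Let $W$ be the sum of two hyperbolic planes, and let $k'$ be the number of entries of a state for the normalized word. The map $\zb \mapsto \zb*(-1)$ permutes the states on $W$ with entries $\pm1$, so it has an orbit of length $t \leq 2^{k'}$. As in the proof of Theorem \ref{monic}(ii), \eqref{close} shows that $-1$ is a value of $e_k$ on $G(W')$, where $W'$ is the sum of $t$ copies of $W$.

Splitting off copies of $W'$, we write $g$ as a sum of such values and one non-scalar block $g_1$, whose dimension is at least $n_0$ and is bounded in terms of $k$. By additivity, $\delta(g_1)=0$. If $q$ is large in terms of $k$, then $g_1$ is a value by Theorem \ref{bounded}, and so is $g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{engel}]
Cases (a)--(d) follow from Theorem \ref{main}(i). Case (e) follows from Theorem \ref{main}(ii), since $1$ is the only nonzero scalar over $\FF_2$. The last statement follows from Theorem \ref{bounded}(ii).
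\end{proof}

In the same way, Theorem \ref{monic} shows that every monic word is surjective, for large $n$, on the alternating group of degree $n$, on $\SL_n(2)$, on $\mathrm{PSp}_{2n}(q)$ for fixed $q$, and on $\Omega^\pm_{2n}(q)$ for fixed even $q$. Also, by Theorem \ref{bounded}(i), Engel words are surjective on all simple algebraic groups of adjoint type over algebraically closed fields.

Two parts of Shalev's conjecture on Engel words are not settled here. Our bound on $|S|$ depends on $k$, so small groups are not covered. We also do not know whether the exceptions allowed by Theorem \ref{main} occur. In dimension $n$ they number at most $|\FF|^{2Cn+1}=|S|^{O(1/n)}$, and by Theorem \ref{bounded} there are none once $q$ is large in terms of $n$ and $k$.

\end{document}
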